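\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\sconv}{\mathbin{\bar *}}

\begin{document}

\title[Sumsets in discrete cubes]{Sumsets in discrete cubes: arbitrary exponents and a Brunn--Minkowski inequality with effective dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_j\subseteq\{0,\dots,m_j\}^d$ and let $\alpha_1,\dots,\alpha_n>0$ be arbitrary. We prove that
$|A_1+\dots+A_n|\ge C^d\prod_j|A_j|^{\alpha_j}$, where $C$ is the infimum of
$(1+\sum_j a_j)/\prod_j(1+a_j)^{\alpha_j}$ over real $a_j\in[0,m_j]$.
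The value $m_j=\infty$ is allowed, and the same bound holds for sup-convolutions.
One choice of exponents gives the recent theorem of Gon\c calves and Radchenko, and other choices give new sharp inequalities. In particular, if $V\subseteq\{0,\dots,m\}^d$ has $(m+1)^k$ elements, with $k>0$ real, then
\[
|V+A_0+\dots+A_m|^{1/k}\ge |A_0|^{1/k}+\dots+|A_m|^{1/k}
\]
for all nonempty finite $A_0,\dots,A_m\subset\Z^d$. The case $m=1$ is due to Becker, Ivanisvili, Krachun and Madrid.
\end{abstract}

\maketitle

\section{Introduction}

For finitely supported $f,g:\Z^d\to[0,\infty)$ put $f\sconv g(z)=\max_{x+y=z}f(x)g(y)$ and $\|f\|_p=(\sum_x f(x)^p)^{1/p}$. Since $1_A\sconv 1_B=1_{A+B}$, lower bounds for sup-convolutions contain lower bounds for sumsets.

\subsection{Previous results}
Becker, Ivanisvili, Krachun and Madrid \cite[Theorem 1.1]{BIKM} proved the sharp inequality
\begin{equation}\label{eq:BIKM1}
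|A+B|\ge(|A||B|)^{\log 5/\log 9}\qquad(A,B\subseteq\{0,1,2\}^d).
\end{equation}
This was a case of a question of Bourgain, Dilworth, Ford, Konyagin and Kutzarova \cite{BDFKK}. The analogous problem in $\{0,1\}^d$ had been solved in \cite{W,HS} for two summands and in \cite{LLS,BKMP} for any number. The best general result is that of Gon\c calves and Radchenko \cite{GR}, who settled the question: if $A_j\subseteq\{0,\dots,m_j\}^d$ and $M=m_1+\dots+m_n$, then
\begin{equation}\label{eq:GR}
|A_1+\dots+A_n|\ge\prod_{j=1}^n|A_j|^{\gamma_j},\qquad
\gamma_j=\frac{m_j\log(M+1)}{M\log(m_j+1)}.
\end{equation}
They also proved the version for sup-convolutions. For each $(m_1,\dots,m_n)$ this is one vector of exponents, and equality holds for the full cubes.

Two sharp results allow unrestricted summands. Both require another summand to lie in $\{0,1\}^d$. Hosle and Ivanisvili \cite{HI} proved that $|A+V|\ge(|A||V|)^{\log4/\log6}$ for $V\subseteq\{0,1\}^d$ and all finite $A\subset\Z^d$. The second main result of \cite{BIKM}, Theorem 1.3 there, improves a theorem of Matolcsi, Ruzsa, Shakan and Zhelezov \cite{MRSZ}. After optimizing its exponents, it says that
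\begin{equation}\label{eq:BIKM2}
|V+A+B|^{1/k}\ge|A|^{1/k}+|B|^{1/k}\qquad(V\subseteq\{0,1\}^d,\ |V|=2^k>1)
\end{equation}
for all nonempty finite $A,B\subset\Z^d$.

\subsection{New results}
Let $m\in\{1,2,\dots\}\cup\{\infty\}$. Call a finite set $A\subset\Z^d$ \emph{$m$-narrow} if, for each $1\le i\le d$, the points of $A$ with any prescribed first $i-1$ coordinates have at most $m+1$ different $i$th coordinates. Every subset of $\{0,\dots,m\}^d$ is $m$-narrow, and every finite set is $\infty$-narrow.

Our main theorem treats all exponents at once. It says that an inequality which holds formally for cubes with real side lengths holds for all sets.

\begin{theorem}\label{thm:main}
Let $m_1,\dots,m_n\in\{1,2,\dots\}\cup\{\infty\}$ and $\alpha_1,\dots,\alpha_n>0$, and put
\begin{equation}\label{eq:C}
C=\inf\left\{\frac{1+a_1+\dots+a_n}{\prod_j(1+a_j)^{\alpha_j}}\ :\ a_j\in\R,\ 0\le a_j\le m_j\right\}.
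\end{equation}
If $f_j:\Z^d\to[0,\infty)$ has $m_j$-narrow support for each $j$, then
\[
\|f_1\sconv\cdots\sconv f_n\|_1\ge C^d\prod_{j=1}^n\|f_j\|_{1/\alpha_j}.
\]
In particular, $|A_1+\dots+A_n|\ge C^d\prod_j|A_j|^{\alpha_j}$ whenever each $A_j$ is $m_j$-narrow.
\end{theorem}

The sets $A_j=\{0,\dots,a_j\}^d$ show that $C$ is optimal whenever the infimum is attained at an integer point. For $\alpha_j=\gamma_j$ one has $C=1$ (see Section~\ref{sec:cons}), so the theorem contains \eqref{eq:BIKM1} and \eqref{eq:GR}. Our main application extends \eqref{eq:BIKM2} to every $m$.

\begin{theorem}\label{thm:BM}
Let $1\le m<\infty$, let $V\subset\Z^d$ be $m$-narrow with $|V|\ge2$, and put $k=\log|V|/\log(m+1)$. Then for all nonempty finite $A_0,\dots,A_m\subset\Z^d$,
\begin{equation}\label{eq:BM}
|V+A_0+\dots+A_m|^{1/k}\ge|A_0|^{1/k}+\dots+|A_m|^{1/k}.
\end{equation}
In particular, for every nonempty finite $A\subset\Z^d$,
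\begin{equation}\label{eq:BM2}
|A+V|^{1/k}\ge|A|^{1/k}+|V|^{1/k}-1.
\end{equation}
\end{theorem}

For integer $k\le d$, equality holds in \eqref{eq:BM} when $V=\{0,\dots,m\}^k$ and $A_j=\{0,\dots,a_j\}^k$ in $\Z^k\subseteq\Z^d$, for any integers $a_j\ge0$. So the theorem gives the exact minimum size of the sumset for all these cardinalities. Singletons $A_j$ show, for every $V$, that $k$ cannot be increased and that no further summand can be allowed.

For example, let $A,V\subseteq\{0,1,2\}^d$ with $|A|=2^k$ and $|V|=3^k$. Then \eqref{eq:BIKM1} and \eqref{eq:GR} give $|A+V|\ge(3.715\ldots)^k$. Inequality \eqref{eq:BM2} gives the optimal bound $4^k$, and it does so without assuming that $A$ lies in the cube.

\begin{corollary}\label{cor:linear}
If $1\le m<\infty$, $V$ is $m$-narrow, and $A,A_0,\dots,A_m\subset\Z^d$ are finite, then
\[
|V+A_0+\dots+A_m|\ge|V|\prod_{j=0}^m|A_j|^{1/(m+1)}
\qquad\text{and}\qquad
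|A+V|\ge|V|\,|A|^{1/(m+1)}.
\]
The exponent $1/(m+1)$ in the second inequality is best possible, even for $A\subseteq\{0,1\}^d$ and $V\subseteq\{0,\dots,m\}^d$.
\end{corollary}

The first inequality was known for $m=1$ \cite{MRSZ} and for the full cube $V=\{0,\dots,m\}^d$ \cite[\S2.4]{BIKM}. The next result replaces the single exponent vector in \eqref{eq:GR} by a simplex of sharp ones.

\begin{corollary}\label{cor:simplex}
Let $m_1,\dots,m_n$ be positive integers with sum $M$, where $2\le n\le2+\min_jm_j$. Suppose that
\begin{equation}\label{eq:simplex}
\alpha_j\ge\frac{m_j+1}{M+1}\quad\text{for all }j,\qquad
\sum_j\alpha_j\log(m_j+1)=\log(M+1).
\end{equation}
Then $|A_1+\dots+A_n|\ge\prod_j|A_j|^{\alpha_j}$ for all $A_j\subseteq\{0,\dots,m_j\}^d$, with equality for the full cubes. The conditions \eqref{eq:simplex} define an $(n-1)$-dimensional simplex with $(\gamma_j)$ in its relative interior.
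\end{corollary}

Thus in the setting of \eqref{eq:BIKM1} we have $|A+B|\ge|A|^\alpha|B|^\beta$ whenever $\alpha+\beta=\log_35$ and $\alpha,\beta\ge3/5$.

Theorem~\ref{thm:main} need not be optimal when the infimum \eqref{eq:C} is attained only at non-integer points. For $(m_1,m_2)=(1,\infty)$ and equal exponents it gives the exponent $0.7729\ldots$, so it does not recover the value $\log4/\log6=0.7737\ldots$ of \cite{HI}. We do not determine the optimal constant in such cases.

\subsection{Method}
The reduction to decreasing sequences in Section~\ref{sec:red} is standard \cite{BDFKK,BIKM}. As in \cite{GR}, we then bound the sup-convolution by its sum along a lattice path, obtained by merging the edges of convex polygons in order of slope. The rest of the argument does not use mixed volumes. We encode sequences by step functions that have a real-valued ``length'', and we linearize the logarithm of the path sum. A supermultiplicativity inequality (Lemma~\ref{lem:length}) controls all exponents and lengths through one function $\Gamma$ of one variable. The main step (Proposition~\ref{prop:key}) shows that $\Gamma$ is an average of explicit functions, which formally correspond to intervals of real length.

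\section{Reduction to decreasing sequences}\label{sec:red}

Write $p_j=1/\alpha_j$. We make three reductions in Theorem~\ref{thm:main}.

\emph{Dimension.} Suppose the theorem holds in dimensions $1$ and $d-1$. For $x\in\Z$ the function $f_j^x=f_j(x,\cdot)$ has $m_j$-narrow support in $\Z^{d-1}$, and $F_j(x)=\|f_j^x\|_{p_j}$ is nonzero for at most $m_j+1$ values of $x$. Hence
\begin{align*}
\|f_1\sconv\cdots\sconv f_n\|_1
&\ge\sum_{z\in\Z}\ \max_{x_1+\dots+x_n=z}\|f_1^{x_1}\sconv\cdots\sconv f_n^{x_n}\|_1\\
&\ge C^{d-1}\|F_1\sconv\cdots\sconv F_n\|_1\ge C^d\prod_j\|f_j\|_{p_j}.
\end{align*}
So we may take $d=1$. We may also take every $m_j$ finite, since the supports are finite and lowering $m_j$ does not decrease $C$.

\emph{Exponents.} If $\alpha_j\ge1$, the ratio in \eqref{eq:C} is nonincreasing in $a_j$. Replacing such an $\alpha_j$ by $1$ therefore multiplies $C$ by $(1+m_j)^{\alpha_j-1}$. Also $\|f_j\|_{1/\alpha_j}\le(1+m_j)^{\alpha_j-1}\|f_j\|_1$ by H\"older's inequality. So we may assume $p_j\ge1$ for all $j$.

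\emph{Rearrangement.} Let $f^*(0)\ge f^*(1)\ge\cdots$ denote the values of $f$ in nonincreasing order. Given $i_1,\dots,i_n\ge0$, choose sets $E_j\subset\Z$ of size $i_j+1$ on which $f_j\ge f_j^*(i_j)$. The set $E_1+\dots+E_n$ has at least $1+\sum_j i_j$ elements, and $f_1\sconv\cdots\sconv f_n\ge\prod_jf_j^*(i_j)$ on it. Thus $(f_1\sconv\cdots\sconv f_n)^*\ge f_1^*\sconv\cdots\sconv f_n^*$ pointwise, and we may replace $f_j$ by $f_j^*$. By continuity and homogeneity we may then assume that $f_j$ is supported on $\{0,\dots,m_j\}$ and
\begin{equation}\label{eq:dec}
1=f_j(0)>f_j(1)>\dots>f_j(m_j)>0.
\end{equation}

\section{Profiles}

A \emph{profile} is a nondecreasing right-continuous step function $g:(0,\infty)\to(0,1]$ that has finitely many jumps and equals $1$ for large arguments. Write $\Delta g(\xi)=g(\xi)-g(\xi-)$, so that $1-g(s)=\sum_{\xi>s}\Delta g(\xi)$. For $p\ge1$ define
\[
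\Xi_p(\xi)=\frac{\xi^p}{(1+\xi)^p-\xi^p},\qquad
S_p(g)=1+\sum_\xi\Xi_p(\xi)\,\Delta g(\xi).
\]
Since $\Xi_1(\xi)=\xi$, we have $S_1(g)=1+\int_0^\infty(1-g)$. For real $m>0$, say that $g$ has \emph{length at most $m$} if
\[
\int_0^\infty\big(g(\xi)^{-1/m}-1\big)\,d\xi\le1.
\]
Length at most $0$ means $g\equiv1$.

\begin{lemma}\label{lem:length}
Let $g$ and $\phi$ be profiles and let $p\ge1$.
\begin{enumerate}
\item[(a)] If $g$ and $\phi$ have lengths at most $m$ and $m'$, then $g\phi$ has length at most $m+m'$, and $g^p$ has length at most $pm$.
\item[(b)] If $g$ has length at most $p-1$, then $S_1(g\phi)\ge S_1(g)\,S_p(\phi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The claim about $g^p$ is immediate, as is the case $mm'=0$. Otherwise use the weighted AM--GM inequality
\[
(g\phi)^{-1/(m+m')}\le\frac m{m+m'}\,g^{-1/m}+\frac{m'}{m+m'}\,\phi^{-1/m'}.
\]

(b) We may assume $m:=p-1>0$. Fix $\xi>0$ and put
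\[
G(\xi)=\int_0^\xi g,\qquad s=\int_\xi^\infty(g^{-1/m}-1)\in[0,1].
\]
Then $\int_0^\xi g^{-1/m}\le1+\xi-s$, so Jensen's inequality for $u\mapsto u^{-m}$ gives
\[
G(\xi)\ge\xi^p(1+\xi-s)^{-m}.
\]
Using $u^{-m}\ge1-m(u-1)$, first with $u=g^{-1/m}$ and then with $u=1-s/(1+\xi)$, we get
\[
S_1(g)+G(\xi)=1+\xi+\int_\xi^\infty(1-g)\le1+\xi+ms\le(1+\xi)^p(1+\xi-s)^{-m}.
\]
Dividing, $G(\xi)/(S_1(g)+G(\xi))\ge\xi^p/(1+\xi)^p$, that is, $G(\xi)\ge S_1(g)\,\Xi_p(\xi)$. Therefore
\[
S_1(g\phi)=S_1(g)+\int_0^\infty g(1-\phi)=S_1(g)+\sum_\xi G(\xi)\Delta\phi(\xi)\ge S_1(g)S_p(\phi).\qedhere
\]
\end{proof}

The lattice path in the next proof, and the evaluation of the sum along it, are those of \cite[\S2]{GR}.

\begin{lemma}\label{lem:profiles}
Let $f_1,\dots,f_n$ satisfy \eqref{eq:dec}. There are profiles $\phi_j\not\equiv1$ of length at most $m_j$ such that
\[
\|f_j\|_p^p\le S_p(\phi_j^p)\quad\text{for all }p\ge1,
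\qquad
\|f_1\sconv\cdots\sconv f_n\|_1\ge S_1(\phi_1\cdots\phi_n).
\]
\end{lemma}

\begin{proof}
Fix $j$ and write $f=f_j$, $m=m_j$. Consider the points
\[
\big(1-f(l),\ f(1)+\dots+f(l)\big),\qquad 0\le l\le m.
\]
Both coordinates increase strictly with $l$. The least concave majorant of these points has vertices at some indices $0=i_0<\dots<i_r=m$, and its edges have slopes $\xi_1>\dots>\xi_r>0$. Put $\xi_0=\infty$ and $\xi_{r+1}=0$, and define $\phi_j(\xi)=f(i_s)$ for $\xi_{s+1}\le\xi<\xi_s$.

Take an edge of slope $\xi$ joining the indices $i<i'$, and let $t=\xi/(1+\xi)$. For $i<l\le i'$,
\begin{equation}\label{eq:edge}
f(i+1)+\dots+f(l)\le\xi\,(f(i)-f(l)),\quad\text{with equality for }l=i'.
\end{equation}
This is equivalent to $f(i+1)+\dots+f(l)\le t\,(f(i)+\dots+f(l-1))$, again with equality for $l=i'$. So $(tf(i),\dots,tf(i'-1))$ majorizes $(f(i+1),\dots,f(i'))$. Karamata's inequality for the convex functions $u^p$ and $-\log u$ gives, after rearranging,
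\[
\sum_{i<l\le i'}f(l)^p\le\Xi_p(\xi)\big(f(i)^p-f(i')^p\big),
\qquad
\frac{f(i')}{f(i)}\ge t^{\,i'-i}.
\]
Summing the first inequality over the edges gives $\|f\|_p^p\le S_p(\phi_j^p)$. Since $\xi(t^{-1}-1)=1$, the second shows that the profile equal to $f(i')/f(i)$ on $(0,\xi)$ and to $1$ on $[\xi,\infty)$ has length at most $i'-i$. The product of these profiles over all edges is $\phi_j$, so $\phi_j$ has length at most $m$ by Lemma~\ref{lem:length}(a).

Now list the edges of all $n$ majorants in order of nonincreasing slope. Form a lattice path from $0$ to $(m_1,\dots,m_n)$ as follows: when the next edge belongs to $f_j$ and joins $i$ to $i'$, raise the $j$th coordinate from $i$ to $i'$ in unit steps. The points of the path have distinct coordinate sums. Hence $\|f_1\sconv\cdots\sconv f_n\|_1$ is at least the sum of $F(l_1,\dots,l_n)=\prod_jf_j(l_j)$ along the path. The origin contributes $1$. By the equality in \eqref{eq:edge}, the points added by an edge of slope $\xi$ contribute $\xi$ times the decrease of $F$ along that edge. The total decrease along the edges of slope $\xi$ is $\Delta(\phi_1\cdots\phi_n)(\xi)$. So the sum equals $S_1(\phi_1\cdots\phi_n)$.
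\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Let $h\not\equiv1$ be a profile and $N=S_1(h)$. Let $\mathcal P$ be the set of profiles that jump only at points where $h$ jumps. It is closed under products and positive powers. For $g\in\mathcal P$ and real $x\ge1$ put
\begin{gather*}
L(g)=\frac1N\int_0^\infty h\log\frac1g,\\
\Gamma(x)=\sup\big\{\log S_1(g)-L(g)\ :\ g\in\mathcal P\text{ has length at most }x-1\big\}.
\end{gather*}

\begin{proposition}\label{prop:key}
We have $\Gamma(x)=\log N-L(h)$ for all large $x$. Moreover, there is a random variable $\tau$, with values in a compact subset of $(0,1]$, such that
\[
\Gamma(x)=\E\int_1^x\Big(\frac1s-\tau\Big)_+ds\qquad\text{for all }x\ge1.
\]
\end{proposition}

We prove this in Section~\ref{sec:key}. To deduce Theorem~\ref{thm:main}, make the reductions of Section~\ref{sec:red}, take $\phi_j$ from Lemma~\ref{lem:profiles}, and set $h=\phi_1\cdots\phi_n$. Then $\phi_j\in\mathcal P$ and $\|f_1\sconv\cdots\sconv f_n\|_1\ge N$.

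Fix $j$ and write $p=p_j\ge1$. If $g\in\mathcal P$ has length at most $p-1$, then $g\phi_j^p$ has length at most $p(m_j+1)-1$. By Lemma~\ref{lem:length}(b),
\[
\Gamma\big(p(m_j+1)\big)\ge\log S_1(g)-L(g)+\log S_p(\phi_j^p)-pL(\phi_j).
\]
Take the supremum over $g$, and use $S_p(\phi_j^p)\ge\|f_j\|_p^p$. Proposition~\ref{prop:key} and the substitution $s=p(1+a)$ give
\begin{equation}\label{eq:onej}
\begin{split}
\log\|f_j\|_{p}-L(\phi_j)&\le\frac{\Gamma(p(m_j+1))-\Gamma(p)}p\\
&=\E\int_0^{m_j}\Big(\frac{\alpha_j}{1+a}-\tau\Big)_+da
=\E\big(\alpha_j\log(1+a_j)-\tau a_j\big),
\end{split}
\end{equation}
where $a_j=\min\{m_j,(\alpha_j/\tau-1)_+\}\in[0,m_j]$. Taking $x$ large in Proposition~\ref{prop:key} gives
\begin{equation}\label{eq:total}
\log N-L(h)=\E(\tau-1-\log\tau).
\end{equation}
Subtract the sum of the inequalities \eqref{eq:onej} from \eqref{eq:total}. Since $L(h)=\sum_jL(\phi_j)$,
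\[
\log N-\sum_j\log\|f_j\|_{p_j}\ge
\E\Big(\tau\Big(1+\sum_ja_j\Big)-1-\log\tau-\sum_j\alpha_j\log(1+a_j)\Big).
\]
Finally, $\tau u-1-\log\tau\ge\log u$ for all $u>0$. With $u=1+\sum_ja_j$, the expression under the expectation is therefore at least $\log C$. This proves Theorem~\ref{thm:main}.\qed

\section{Proof of Proposition~\ref{prop:key}}\label{sec:key}

We identify the maximizer in the definition of $\Gamma$, and show that $\theta\mapsto\Gamma'(1/\theta)$ is convex with slope at most $1$.

\subsection*{Step 1. Coordinates}
Let $\xi_1>\dots>\xi_r$ be the jump points of $h$, and put $\xi_0=\infty$, $\xi_{r+1}=0$. Identify $g\in\mathcal P$ with the vector $(g_0,\dots,g_r)$, where $g_l$ is its value on $(\xi_{l+1},\xi_l)$. Thus $1=g_0\ge\dots\ge g_r>0$. Products and functions of vectors are taken coordinatewise. Put $\omega_0=1+\xi_1$ and $\omega_l=\xi_l-\xi_{l+1}>0$ for $1\le l\le r$, and define the linear functional
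\[
[u]=\omega_0u_0-\sum_{l=1}^r\omega_lu_l=u_0+\sum_{l=1}^r\omega_l(u_0-u_l).
\]
Let $b=h/N$, so that $b_0>\dots>b_r>0$ and $[b]=1$. For $g\in\mathcal P$ we have $S_1(g)=[g]$ and $L(g)=[b\log g]$, and $g$ has length at most $m>0$ exactly when $[g^{-1/m}]\ge0$. This condition and the quantity
\[
\Phi(g)=\log[g]-[b\log g]
\]
are invariant under scaling of $g$. So $\Gamma(m+1)$ is the supremum of $\Phi$ over all positive nonincreasing vectors with $[g^{-1/m}]\ge0$. Note that $[g]\ge g_0>0$ for such vectors.

We need two forms of Jensen's inequality. For a positive vector $u$ and a real vector $z$,
\begin{align}
[u]=1&\quad\Longrightarrow\quad[ue^z]\le e^{[uz]},\label{eq:J1}\\
[u]=0\text{ and }[ue^z]\ge0&\quad\Longrightarrow\quad[uz]\ge0.\label{eq:J2}
\end{align}
For \eqref{eq:J1}, observe that $z_0$ is the average of $[uz],z_1,\dots,z_r$ with weights $1,\omega_1u_1,\dots,\omega_ru_r$, whose sum is $\omega_0u_0$, and use convexity of the exponential. For \eqref{eq:J2}, the numbers $\pi_l=\omega_lu_l/(\omega_0u_0)$, $l\ge1$, sum to $1$, and $e^{z_0}\ge\sum\pi_le^{z_l}\ge\exp\sum\pi_lz_l$.

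By \eqref{eq:J1} with $u=b$ and $z=\log(g/b)$, we always have $\Phi(g)\le\Phi(b)=\log N-L(h)$. The function $m\mapsto[h^{-1/m}]$ increases strictly from $-\infty$ to $1$ on $(0,\infty)$. Let $m_*$ be its zero and put $\theta_*=1/(m_*+1)$. Then $\Gamma(x)=\Phi(b)$ for $x\ge1/\theta_*$, which is the first assertion of the proposition.

\subsection*{Step 2. The maximizer}
Let $\theta\in(0,1)$ and $m=1/\theta-1$. For $c>0$ there is a unique positive vector $w=w(\theta,c)$ with
\begin{equation}\label{eq:w}
w^{1-\theta}(b+w)^\theta=c,
\end{equation}
and it depends smoothly on $(\theta,c)$. Put
\[
g=b+w,\qquad t=w/g,\qquad D=1-\theta+\theta t.
\]
Then
\begin{equation}\label{eq:param}
w=ct^\theta=c^{1/(1-\theta)}g^{-1/m},\qquad g=ct^{\theta-1},\qquad b=ct^{\theta-1}(1-t).
\end{equation}
The last formula shows that $0<t_0<t_1<\dots<t_r<1$. In particular $g$ is decreasing, and $w\le c\le g$.

Now let $\theta\in(\theta_*,1)$. As $c\to0$ we have $c^{-1/(1-\theta)}[w]\to[b^{-1/m}]<0$. As $c\to\infty$ we have $t\to1$, so $[w]/c\to1$. Differentiating \eqref{eq:w} gives $c\,\partial_cw=w/D$. Hence, wherever $[w]=0$,
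\[
c\,\partial_c[w]=\sum_{l\ge1}\omega_lw_l\Big(\frac1{D_0}-\frac1{D_l}\Big)>0.
\]
So there is exactly one $c=c(\theta)$ with $[w]=0$, and it is smooth in $\theta$ by the implicit function theorem. From now on we take $c=c(\theta)$. Then $[g]=1$ and $[g^{-1/m}]=0$, so $g$ is admissible for $\Gamma(1/\theta)$.

Let $ge^z$ be any other admissible vector. By \eqref{eq:param}, $[we^{-z/m}]\ge0$, so $[wz]\le0$ by \eqref{eq:J2}. By \eqref{eq:J1},
\[
\Phi(ge^z)-\Phi(g)=\log[ge^z]-[bz]\le[gz]-[bz]=[wz]\le0.
\]
Consequently
\begin{equation}\label{eq:Gamma}
\Gamma(1/\theta)=-[b\log g]\qquad(\theta_*<\theta<1).
\end{equation}

\subsection*{Step 3. Derivatives}
Dots denote derivatives in $\theta\in(\theta_*,1)$. Put
\[
\kappa(\theta)=\Gamma'(1/\theta),\qquad v=\dot w/w,\qquad q=\ddot w/w,\qquad y=\theta tv,\qquad\eta=\dot c/c.
\]
Here $v,q,y$ are vectors and $\eta$ is a scalar. For a vector $u$ write
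\[
\langle u\rangle=-[wu]=\sum_{l\ge1}\omega_lw_l(u_l-u_0).
\]
Since $[w]=0$ for all $\theta$, we have
\begin{equation}\label{eq:zero}
\langle1\rangle=\langle v\rangle=\langle q\rangle=0.
\end{equation}
Logarithmic differentiation of \eqref{eq:w} gives
\begin{equation}\label{eq:v}
Dv=\eta+\log t.
\end{equation}
Differentiate again, using $\dot t=tv(1-t)$ and $\dot v=q-v^2$:
\begin{equation}\label{eq:q}
Dq=\dot\eta+2v(1-t)+v^2(1-\theta+\theta t^2).
\end{equation}
Since $b/g=1-t$, differentiating \eqref{eq:Gamma} gives $-\kappa/\theta^2=-[(1-t)\dot w]=-\langle tv\rangle$. By \eqref{eq:zero} and \eqref{eq:v}, $\theta\langle tv\rangle=\langle\log t\rangle$. As $\log w=\log c+\theta\log t$, we obtain
\begin{equation}\label{eq:kappa}
\kappa=\theta\langle\log t\rangle=-[w\log w].
\end{equation}
In particular $\kappa>0$. Differentiating the last expression, and using \eqref{eq:zero} and \eqref{eq:v},
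\begin{align*}
\dot\kappa&=-[\dot w\log w]=\theta\langle v\log t\rangle=\theta\langle Dv^2\rangle,\\
\ddot\kappa&=-[\ddot w\log w]-[\dot w^2/w]=\theta\langle q\log t\rangle+\langle v^2\rangle=\theta\langle vDq\rangle+\langle v^2\rangle.
\end{align*}
We have $Dv=(1-\theta)v+y$ and $1=[g]=-\langle1/t\rangle$. Together with \eqref{eq:q}, these give
\begin{align}
\dot\kappa-1&=\big\langle\theta(1-\theta)v^2+\theta vy+1/t\big\rangle,\label{eq:k1}\\
\ddot\kappa&=\big\langle(1+2\theta)v^2+\theta(1-\theta)v^3+v(y^2-2y)\big\rangle.\label{eq:k2}
\end{align}

\subsection*{Step 4. The inequalities $\ddot\kappa\ge0$ and $\dot\kappa\le1$}
Fix $\theta\in(\theta_*,1)$. We first claim that
\begin{equation}\label{eq:range}
v_l>1/\theta\quad\text{and}\quad y_l\ge y_0>0\qquad(0\le l\le r).
\end{equation}
For $s>0$ put
\[
W(s)=\frac{\eta+\log s}{1-\theta+\theta s},\qquad Y(s)=\theta sW(s),
\qquad\text{so that}\qquad
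W'(s)=\frac{1-Y(s)}{s(1-\theta+\theta s)}.
\]
By \eqref{eq:v}, $v_l=W(t_l)$ and $y_l=Y(t_l)$. The function $Y$ is negative on $(0,e^{-\eta})$ and increases strictly from $0$ to $\infty$ on $[e^{-\eta},\infty)$. Let $s_*$ be the point where $Y=1$. Then $W$ increases strictly on $(0,s_*]$ and decreases on $[s_*,\infty)$.

Since $\langle v\rangle=0$, some $l\ge1$ has $v_l\le v_0$. As $t_l>t_0$, this forces $s_*<t_l<1$. Hence
\[
W(t_0)\ge W(t_l)\ge W(1)=Y(1)/\theta>1/\theta.
\]
By unimodality, $W>1/\theta$ on all of $[t_0,1]$. So $Y$ is positive, and therefore increasing, on that interval. This proves \eqref{eq:range}.

Next we record three facts.
\begin{enumerate}
\item[(i)] If $\psi$ is convex on $[1/\theta,\infty)$, then $\langle\psi(v)\rangle\ge0$. Indeed, $\langle v\rangle=0$ says that $v_0$ is the average of $v_1,\dots,v_r$ with weights $\omega_lw_l$.
\item[(ii)] If $\psi$ is nondecreasing on $(0,\infty)$, then $\langle v\psi(y)\rangle\ge0$. Indeed, by \eqref{eq:zero} and \eqref{eq:range},
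\[
\langle v\psi(y)\rangle=\sum_{l\ge1}\omega_lw_lv_l\big(\psi(y_l)-\psi(y_0)\big)\ge0.
\]
\item[(iii)] We have $\langle v(y-\log y)\rangle=-\langle(1-\theta)v^2+v\log v\rangle$. Indeed, substituting $t=y/(\theta v)$ in \eqref{eq:v} gives $y-\log y=\eta-\log\theta-(1-\theta)v-\log v$. Multiply by $v$ and use $\langle v\rangle=0$.
\end{enumerate}

The function $s^2-2s-2(s-\log s)$ has derivative $2(s-1)^2/s\ge0$. By (ii) and (iii),
\[
\langle v(y^2-2y)\rangle\ge-2\langle(1-\theta)v^2+v\log v\rangle.
\]
So \eqref{eq:k2} gives $\ddot\kappa\ge\langle\psi(v)\rangle$, where
\[
\psi(s)=(4\theta-1)s^2+\theta(1-\theta)s^3-2s\log s.
\]
For $s\ge1/\theta$,
\[
\psi''(s)=8\theta-2+6\theta(1-\theta)s-\frac2s\ge8\theta-2+6(1-\theta)-2\theta=4.
\]
By (i), $\ddot\kappa\ge0$.

Similarly, $s+1/s-2(s-\log s)$ has derivative $-(1-1/s)^2\le0$. Substitute $1/t=\theta v/y$ in \eqref{eq:k1}, and use (ii), (iii) and then (i):
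\[
\dot\kappa-1=\theta\big\langle(1-\theta)v^2+v(y+1/y)\big\rangle
\le-\theta\big\langle(1-\theta)v^2+2v\log v\big\rangle\le0.
\]

\subsection*{Step 5. Endpoints and conclusion}
We claim that $c(\theta)\to0$ as $\theta\downarrow\theta_*$. Since $c\le g_0\le[g]=1$, otherwise $c(\theta)$ has a limit point $c_*>0$. At the parameters $(\theta_*,c_*)$ we then have $[w]=0$, and so $[g^{-1/m_*}]=0$ by \eqref{eq:param}. But $g=b/(1-t)$ gives $g_l/g_0>b_l/b_0=h_l$ for $l\ge1$. Hence $[(g/g_0)^{-1/m_*}]>[h^{-1/m_*}]=0$, a contradiction.

Thus $w\to0$ as $\theta\downarrow\theta_*$. By \eqref{eq:Gamma}, $\Gamma$ is continuous at $1/\theta_*$, and by \eqref{eq:kappa}, $\kappa(\theta)\to0$. At the other endpoint, a profile $g\in\mathcal P$ of length at most $m$ satisfies $1\ge g_l\ge(1+1/\omega_l)^{-m}$ for $l\ge1$. So $\Gamma(x)\to0=\Gamma(1)$ as $x\downarrow1$. Setting $\kappa=0$ on $(0,\theta_*]$, we conclude that
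\[
\Gamma(x)=\int_1^x\kappa(1/s)\,ds\qquad(x\ge1).
\]

On $(\theta_*,1)$ the function $\kappa$ is positive and convex, and it tends to $0$ at $\theta_*$. Hence $\dot\kappa$ is nonnegative and nondecreasing there, and it is at most $1$ by Step~4. So there is a random variable $\tau\in[\theta_*,1]$ with $\mathbb P(\tau\le\theta)=\dot\kappa(\theta)$ for $\theta_*<\theta<1$. Then $\kappa(\theta)=\E(\theta-\tau)_+$ for $0<\theta<1$, and the proposition follows.\qed

\section{Consequences}\label{sec:cons}

Taking all $a_j=0$ in \eqref{eq:C} shows that $C\le1$. So $C=1$ exactly when $1+\sum_ja_j\ge\prod_j(1+a_j)^{\alpha_j}$ for all real $a_j\in[0,m_j]$.

\subsection*{Recovering \eqref{eq:GR}}
Let $0\le a_j\le m_j$ and $\rho_j=\log(M+1)/\log(m_j+1)\ge1$. The convex function $a\mapsto(1+a)^{\rho_j}$ lies below its chord on $[0,m_j]$, so $(1+a_j)^{\rho_j}\le1+Ma_j/m_j$. By the weighted AM--GM inequality,
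\[
\prod_j(1+a_j)^{\gamma_j}\le\prod_j\Big(1+\frac{Ma_j}{m_j}\Big)^{m_j/M}\le1+\sum_ja_j.
\]
Thus $C=1$ for the exponents $\gamma_j$.

\begin{proof}[Proof of Theorem~\ref{thm:BM}]
Let $\lambda_0,\dots,\lambda_m>0$ have sum $1$, and put
\[
H=-\sum_j\lambda_j\log\lambda_j,\qquad\beta=\frac H{\log(m+1)}.
\]
We claim that for $0\le a\le m$ and $a_0,\dots,a_m\ge0$,
\begin{equation}\label{eq:scalar}
1+a+\sum_{j=0}^ma_j\ge(1+a)^\beta\prod_{j=0}^m(1+a_j)^{\lambda_j}.
\end{equation}
By continuity we may assume $a>0$. Write $1+a=(m+1)^s$ with $0<s\le1$. The vector $(1,\dots,1)\in\R^{m+1}$ has $\ell^{1/s}$ norm $1+a$. The triangle inequality and the weighted AM--GM inequality give
\[
1+a+\sum_ja_j\ge\Big(\sum_j(1+a_j)^{1/s}\Big)^s
\ge\prod_j\bigg(\frac{(1+a_j)^{1/s}}{\lambda_j}\bigg)^{s\lambda_j}
=e^{sH}\prod_j(1+a_j)^{\lambda_j}.
\]
Since $e^{sH}=(1+a)^\beta$, this is \eqref{eq:scalar}.

Theorem~\ref{thm:main}, with parameters $(m,\infty,\dots,\infty)$, now gives
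\[
\|f\sconv f_0\sconv\cdots\sconv f_m\|_1\ge\|f\|_{1/\beta}\prod_{j=0}^m\|f_j\|_{1/\lambda_j}
\]
whenever $f$ has $m$-narrow support and the $f_j$ have finite support. For indicator functions,
\begin{equation}\label{eq:weighted}
|V+A_0+\dots+A_m|\ge|V|^\beta\prod_j|A_j|^{\lambda_j}
=\prod_j\bigg(\frac{|A_j|^{1/k}}{\lambda_j}\bigg)^{k\lambda_j}.
\end{equation}
Choosing $\lambda_j$ proportional to $|A_j|^{1/k}$ gives \eqref{eq:BM}. For \eqref{eq:BM2}, take $A_0=A$ and $A_1=\dots=A_m=\{0\}$, and note that $m=|V|^{1/k}-1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
The inequality in \eqref{eq:weighted} holds for every $m$-narrow $V$. With $\lambda_j=1/(m+1)$ we have $\beta=1$, which gives the first claim. Singletons give the second.

For optimality, suppose that $|A+V|\ge|V||A|^{1/p}$ for all $d$, all $A\subseteq\{0,1\}^d$ and all $V\subseteq\{0,\dots,m\}^d$. Let $0<t<1$, $f=(1,t)$ and $g=(1,t,\dots,t^m)$. The tensor powers $f^{\otimes d}$ and $g^{\otimes d}$ take $d+1$ and $md+1$ positive values. Apply the hypothesis to the level sets that contribute most to $\|f^{\otimes d}\|_p^p$ and to $\|g^{\otimes d}\|_1$. This gives
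\[
\|f\sconv g\|_1^d=\|f^{\otimes d}\sconv g^{\otimes d}\|_1\ge\frac{\|f\|_p^d\,\|g\|_1^d}{(d+1)^{1/p}(md+1)}.
\]
Taking $d$th roots and letting $d\to\infty$, we get $\|g\|_1+t^{m+1}\ge(1+t^p)^{1/p}\|g\|_1$. As $t\to0$ this forces $p\ge m+1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:simplex}]
The function $(x+1)\log(x+1)/x$ is strictly increasing for $x>0$, so $\gamma_j>(m_j+1)/(M+1)$. Also $\sum_j\gamma_j\log(m_j+1)=\log(M+1)$. Hence \eqref{eq:simplex} defines an $(n-1)$-dimensional simplex with $(\gamma_j)$ in its relative interior. The condition $C=1$ is an intersection of linear inequalities in $(\alpha_j)$, so it suffices to check it at the vertices.

At the $i$th vertex, $\alpha_j=(m_j+1)/(M+1)$ for all $j\ne i$. Let $\lambda$ consist of these $n-1$ numbers together with $m_i+2-n\ge0$ copies of $1/(M+1)$. It has $m_i+1$ entries with sum $1$, and
\[
H=\log(M+1)-\sum_{j\ne i}\alpha_j\log(m_j+1)=\alpha_i\log(m_i+1).
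\]
Apply \eqref{eq:scalar} with $m=m_i$, so that $\beta=\alpha_i$, and set the variables attached to the extra entries equal to $0$. This gives $C=1$, and Theorem~\ref{thm:main} applies. Equality for the full cubes is the second condition in \eqref{eq:simplex}.
\end{proof}

\end{document}
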